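\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}

\title{Finite Part of Operator $K$-Theory for MF Groups and Groups of Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

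\begin{document}
\maketitle

\begin{abstract}
Weinberger and Yu conjectured that the projections attached to torsion elements of distinct orders in a countable group $G$ are linearly independent in $K_0(C^*_{\max}G)$ modulo the image of $K_0^G(EG)$. We prove this for all MF groups, for all groups of symplectomorphisms of closed connected symplectic manifolds, and for all groups of diffeomorphisms of closed connected manifolds with nonzero Euler characteristic or a nonzero Pontryagin number. These cases, and the theorem of Weinberger and Yu on finitely embeddable groups, follow from one criterion: it is enough that each nontrivial torsion element be distinguished from the identity by some asymptotic $K$-homology class. The proof uses Adams operations.
\end{abstract}

\section{Introduction}

Let $G$ be a countable group and let $g\in G$ have finite order $d$. Averaging the powers of $g$ produces a projection
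\[p_g=\frac1d\sum_{j=0}^{d-1}g^j\in\cc G,\]
and hence a class in $K_0(C^*G)$, where $C^*G$ denotes the maximal group $C^*$-algebra. We ask whether elements of distinct orders greater than $1$ give linearly independent classes, and whether these classes stay independent modulo the image of the assembly map $\mu:K_0^G(EG)\to K_0(C^*G)$.

Weinberger and Yu \cite{WY} conjectured that the answer is always yes, and showed that this gives lower bounds for structure groups of manifolds. They proved the conjecture for groups that are finitely embeddable into Hilbert space, by reducing it to the strong Novikov conjecture for coarsely embeddable groups. For arbitrary groups they proved it for one torsion element, and noted that it is open already for two. Gong \cite{Go} proved it by means of traces for groups with property RD whose torsion conjugacy classes grow polynomially, and Samurka\c{s} \cite{Sa} removed the assumption of property RD. The recent counterexample to injectivity of the Baum--Connes map \cite{OA} concerns the reduced algebra and does not decide the question.

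We prove the conjecture for three classes of groups, with no assumption on their large scale geometry or on their conjugacy classes:
\begin{itemize}
\item all MF groups, that is, all groups that can be approximated by unitary matrices in the operator norm (Theorem \ref{thm MF});
\item all groups of diffeomorphisms of a closed connected manifold with nonzero Euler characteristic or a nonzero Pontryagin number (Theorem \ref{thm diff});
\item all groups of symplectomorphisms of a closed connected symplectic manifold (Theorem \ref{thm symp}).
\end{itemize}
The first class is very large: groups outside it were found only in 2026, see \cite{Eck}. To our knowledge the strong Novikov conjecture for $C^*G$ is open in all three classes. For groups of diffeomorphisms it is known under discreteness assumptions, see \cite{GWY}. Our method also recovers the theorem of Weinberger and Yu, and it applies to a group that is not finitely embeddable (Theorem \ref{thm not fe}). We do not settle the conjecture for all groups.

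Our approach starts from a fact about finite groups. If $\chi$ is a virtual character, then so is $g\mapsto\chi(g^m)$. When $\chi$ is supported at the identity, the new character detects the equation $g^m=e$. Thus an invariant that merely separates torsion from the identity generates invariants that separate all orders. The canonical trace of $C^*G$ has the right values, but the indicator function of $\{g:g^m=e\}$ need not extend to a trace on $C^*G$. We show that the argument does work for $K$-homology classes, and for sequences of $K$-homology classes attached to approximate representations.

The description of Adams operations by cyclic tensor powers is due to Atiyah \cite{At}. Lemma \ref{lem exact} is a $C^*$-algebraic form of the exactness property behind the Tate diagonal in stable homotopy theory, see \cite{NS}. Approximate representations were paired with $K$-theory in \cite{CGM} and \cite{Da}, and Gromov \cite{Gr} applied Adams operations to almost flat bundles. Our classes for groups of diffeomorphisms are a form of the transverse fundamental class of Connes \cite{Co1} and Hilsum and Skandalis \cite{HS}. For Hamiltonian diffeomorphisms of certain quantizable manifolds, approximate representations were constructed by Charles and Polterovich \cite{CP}.

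\section{Results}

Throughout, $G$ is countable, and tensor products and crossed products of $C^*$-algebras are maximal.

\begin{conj}[Weinberger--Yu]\label{WY conj}
Let $g_1,\dots,g_k\in G$ have distinct finite orders $d_1,\dots,d_k>1$. If $c_1,\dots,c_k$ are integers and $\sum c_i[p_{g_i}]$ lies in the image of $\mu:K_0^G(EG)\to K_0(C^*G)$, then all $c_i$ are zero.
\end{conj}

The class $[1]$ has infinite order and lies in the image of $\mu$. So the conjecture includes the linear independence of $[1],[p_{g_1}],\dots,[p_{g_k}]$.

We use the Mishchenko--Kasparov description of $\mu$ \cite{Ka}. An element of $K_0^G(EG)$ is represented by a finite complex $X$, a principal $G$-bundle $\widetilde X\to X$, and a class $y\in KK(C(X),\cc)$. The sections of $\widetilde X\times_GC^*G$ define a class $[\cL]\in K_0(C(X)\otimes C^*G)$, and
\[\mu(y)=y_*[\cL],\]
where $y_*$ denotes the Kasparov product with $y$ over $C(X)$.

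We also use the $E$-theory category of separable $C^*$-algebras \cite{Hi,CH}; see \cite[\S25]{Bl}. Every homotopy invariant, stable, half exact functor to abelian groups extends uniquely to an additive functor on this category. Classes in $KK$-theory define morphisms in it, a surjection with contractible kernel is invertible in it, and $\otimes$ extends to it. Let $\cQ=\varinjlim M_{j!}$ be the universal UHF algebra, so that $K_0(\cQ)=\qq$ and $\cQ\otimes\cQ\cong\cQ$.

Fix a free ultrafilter $\cU$ on the positive integers. ``Almost all $n$'' will mean all $n$ in some member of $\cU$. Let $\ff$ be the ring of complex sequences modulo equality for almost all $n$. It is a field containing $\cc$. Note that no limits are taken in forming $\ff$.

For unital $C^*$-algebras $A_n$, the norm ultraproduct $A_\cU$ is the direct limit of the algebras $\prod_{n\in S}A_n$ over $S\in\cU$. So if a functor $F$ commutes with direct limits of unital $C^*$-algebras, then every $z\in F(A_\cU)$ has \emph{coordinates} $z_n\in F(A_n)$, well defined for almost all $n$. Natural transformations between such functors act coordinatewise.

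\begin{defn}
An \emph{asymptotic $K$-homology class} $\xi$ of $G$ consists of separable unital $C^*$-algebras $A_n$, classes $\xi_n\in E(A_n,\cQ)$, and maps $\rho_n:G\to U(A_n)$ such that
\[\|\rho_n(gh)-\rho_n(g)\rho_n(h)\|\to0\qquad\text{for all }g,h\in G.\]
The $\rho_n$ define a $*$-homomorphism $\rho:C^*G\to A_\cU$, and for $x\in K_0(C^*G)$ we put
\[\la\xi,x\ra=\big(\xi_{n*}((\rho_*x)_n)\big)_n\in\ff.\]
\end{defn}

For $g$ of order $d$ and $\zeta^d=1$, let $e_\zeta(g)\in\cc G$ be the spectral projection of $g$ at $\zeta$. Thus $p_g=e_1(g)$. The coordinates of $\rho_*[e_\zeta(g)]$ are the classes of the spectral projections of $\rho_n(g)$ for a small arc around $\zeta$.

\begin{defn}
The \emph{character} of $\xi$ is the function on torsion elements given by
\[\chi_\xi(g)=\sum_\zeta\zeta\,\la\xi,[e_\zeta(g)]\ra\in\ff.\]
A torsion element $g$ is \emph{visible} if $\chi_\xi(g)\ne\chi_\xi(e)$ for some $\xi$.
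\end{defn}

Since $\chi_\xi(g^j)=\sum_\zeta\zeta^j\la\xi,[e_\zeta(g)]\ra$, we have
\begin{equation}\label{eq average}
\la\xi,[p_{g^m}]\ra=\frac1d\sum_{j=0}^{d-1}\chi_\xi(g^{jm}).
\end{equation}
The constant function $1$ is a character, namely that of the trivial representation. The product of two characters is again a character. Indeed, the spectral projection of $g\otimes g$ at $\zeta$ is $\sum_{\alpha\beta=\zeta}e_\alpha(g)\otimes e_\beta(g)$, so the class given by $A_n\otimes A_n'$, $\xi_n\otimes\xi_n'$ and $\rho_n\otimes\rho_n'$ has character $\chi_\xi\chi_{\xi'}$.

\subsection{Positive Results}

Fix $m\ge1$, and let $Z=\zz/m$ with generator $\sigma$. Evaluating characters at $\sigma$ makes $\cc$ a module over the representation ring $R(Z)$. This module is flat, because it is a direct summand of $R(Z)\otimes\cc$. Hence the groups
\[K_*^\sigma(D)=K_*^Z(D)\otimes_{R(Z)}\cc\]
have six-term exact sequences for extensions of $Z$-$C^*$-algebras $D$.

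A class induced from a proper subgroup $Z'<Z$ vanishes in $K^\sigma_*$. Indeed, it is annihilated by $1-\lambda$ for a nontrivial character $\lambda$ of $Z/Z'$, and $\lambda(\sigma)\ne1$. For the same reason $K^\sigma_*(D)=0$ if the algebra $D$ is induced from $Z'$.

For a finite complex $X$ and a $C^*$-algebra $A$, put
\[\Phi_X(A)=K_0^\sigma(C(X)\otimes A^{\otimes m}),\]
where $Z$ acts trivially on $X$ and permutes the factors of $A^{\otimes m}$ cyclically. We write $\Phi$ when $X$ is a point. These functors commute with direct limits of unital $C^*$-algebras. A class $y\in KK(C(X),\cc)$ gives a natural transformation $y_*:\Phi_X\to\Phi$.

\begin{lemma}\label{lem exact}
The functor $\Phi_X$ is homotopy invariant, stable and half exact. It therefore extends to the $E$-theory category.
\end{lemma}
\begin{proof}
The $m$-th tensor power of a homotopy is an equivariant homotopy. The $m$-th tensor power of a corner embedding $A\to A\otimes\cK(H)$ is the corner embedding of $A^{\otimes m}$ into $A^{\otimes m}\otimes\cK(H^{\otimes m})$ given by an invariant unit vector. This proves the first two properties.

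Let $J$ be an ideal of $A$. For $S\subset Z$, let $I_S$ be the tensor product with $J$ in the positions belonging to $S$ and $A$ in the others. The maximal tensor product is exact, so $I_S$ is an ideal of $A^{\otimes m}$. The ideals $F_r=\sum_{|S|=r}I_S$ are invariant, and
\[J^{\otimes m}=F_m\subset\dots\subset F_1,\qquad A^{\otimes m}/F_1=(A/J)^{\otimes m}.\]
Since $I_SI_T\subset I_{S\cup T}$, the quotient $F_r/F_{r+1}$ is the direct sum of the images of the $I_S$ with $|S|=r$. For $0<r<m$ no such $S$ is fixed by $\sigma$. So $C(X)\otimes (F_r/F_{r+1})$ is a direct sum of algebras induced from proper subgroups, and its groups $K_*^\sigma$ vanish. It follows that $\Phi_X(J)\to K_0^\sigma(C(X)\otimes F_1)$ is an isomorphism. The six-term sequence of the ideal $C(X)\otimes F_1$ now shows that $\Phi_X(J)\to\Phi_X(A)\to\Phi_X(A/J)$ is exact.
\end{proof}

Let $A$ be unital and let $q\in C(X)\otimes A\otimes M_l$ be a projection. Its pointwise tensor power is an invariant projection
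\[q^{\otimes m}\in C(X)\otimes A^{\otimes m}\otimes\operatorname{End}((\cc^l)^{\otimes m}),\]
where $Z$ also permutes the factors of $(\cc^l)^{\otimes m}$.

\begin{lemma}\label{lem power}
The rule $P[q]=[q^{\otimes m}]$ extends to a natural homomorphism
\[P:K_0(C(X)\otimes A)\to\Phi_X(A)\]
defined for all $A$. Both $P$ and $y_*:\Phi_X\to\Phi$ commute with the maps induced by $E$-theory classes.
\end{lemma}
\begin{proof}
If a partial isometry $v$ implements an equivalence between $q$ and $q'$, then $v^{\otimes m}$ implements an equivariant equivalence between their tensor powers. The mixed terms in $(q\oplus q')^{\otimes m}$ are permuted with proper stabilizers, so they add up to a sum of induced classes. Thus $P$ is a well-defined homomorphism for unital $A$, and it is natural for all $*$-homomorphisms between unital algebras. Both functors are split exact, so $P$ extends to all $A$ by adjoining a unit.

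For the last assertion, let $N:F\to F'$ be any natural transformation between homotopy invariant, stable, half exact functors. Then $u(a,b)=(a,b+Na)$ is a natural automorphism of $F\oplus F'$. Conjugating the extension of $F\oplus F'$ to $E$-theory by $u$ gives another extension of the same functor. By uniqueness the two extensions agree, which says that $N$ commutes with $E$-theory classes.
\end{proof}

\begin{lemma}\label{lem adams}
There is a linear map $t:\Phi(\cQ)\to\cc$ such that
\[t(y_*P(z))=\la\psi^mz,y\ra\]
for every finite complex $X$, every $y\in KK(C(X),\cc)$ and every $z\in K_0(C(X)\otimes\cQ)=K^0(X)\otimes\qq$. Here $\psi^m$ is the usual Adams operation. In particular $t(P(z))=z$ for $z\in K_0(\cQ)=\qq$.
\end{lemma}
\begin{proof}
The Morita equivalence given by $(\cc^j)^{\otimes m}$ identifies $\Phi_X(M_j)$ with $K^0(X)\otimes\cc$. Under this identification a $Z$-bundle $W$ over $X$ corresponds to $\sum_\zeta\zeta[W_\zeta]$, where the $W_\zeta$ are the eigenbundles of $\sigma$. Identify also $K_0(C(X)\otimes M_j)$ with $K^0(X)$. Then $P$ becomes an additive operation, natural in $X$, that sends each line bundle to its $m$-th power. By the splitting principle it is $\psi^m$, as in \cite{At}.

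The unital embedding $M_j\to M_{jl}$ acts on the source of $P$ as multiplication by $l$. On the target it acts as multiplication by the trace of $\sigma$ on $(\cc^l)^{\otimes m}$, which is also $l$. So we may divide both identifications by $j$ and pass to the limit. This gives isomorphisms $\Phi_X(\cQ)\cong K^0(X)\otimes\cc$ that commute with $y_*$ and turn $P$ into $\psi^m$. Let $t$ be this isomorphism for the one-point space.
\end{proof}

The next lemma is the main step. It holds for every group.

\begin{lemma}\label{lem constant}
Let $g_1,\dots,g_k\in G$ be torsion elements, and suppose that $\sum c_i[p_{g_i}]$ lies in the image of $\mu$. Then for every asymptotic $K$-homology class $\xi$, the element
\[f(m)=\sum_ic_i\la\xi,[p_{g_i^m}]\ra\in\ff\]
is independent of $m\ge1$.
\end{lemma}
\begin{proof}
Fix $m$. The diagonal $g\mapsto g^{\otimes m}$ extends to a $*$-homomorphism $\Delta:C^*G\to(C^*G)^{\otimes m}$, equivariant for the trivial action of $Z$ on $C^*G$. It induces maps
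\[\delta:K_0(C(X)\otimes C^*G)\to\Phi_X(C^*G)\]
that commute with $y_*$. We compare $\delta$ with $P$ on two kinds of classes.

For a torsion element $g$,
\[\Delta(p_g)=\sum_{\zeta_1\cdots\zeta_m=1}e_{\zeta_1}(g)\otimes\dots\otimes e_{\zeta_m}(g).\]
The summands are orthogonal projections, and those with $(\zeta_1,\dots,\zeta_m)$ nonconstant are permuted with proper stabilizers. Only the constant tuples contribute, so
\begin{equation}\label{eq torsion}
\delta[p_g]=\sum_{\zeta^m=1}P[e_\zeta(g)]=P[p_{g^m}].
\end{equation}
For the Mishchenko bundle we have instead
\begin{equation}\label{eq flat}
\delta[\cL]=P[\cL].
\end{equation}
Indeed, both sides are represented by the sections of $\widetilde X\times_G(C^*G)^{\otimes m}$, where $G$ acts by left multiplication through $\Delta$ and $Z$ permutes the factors.

Write $\sum c_i[p_{g_i}]=y_*[\cL]$, and put $x_m=\sum c_i[p_{g_i^m}]$. Applying $\delta$ and using \eqref{eq torsion} and \eqref{eq flat}, we get
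\[P(x_m)=y_*P[\cL]\qquad\text{in }\Phi(C^*G).\]
Apply $\rho_*$ to this equation, take coordinates, and apply $\xi_{n*}$. By Lemma \ref{lem power}, for almost all $n$,
\[P\big(\xi_{n*}((\rho_*x_m)_n)\big)=y_*P(z_n)\qquad\text{in }\Phi(\cQ),\]
where $z_n=\xi_{n*}((\rho_*[\cL])_n)\in K^0(X)\otimes\qq$ does not depend on $m$. By Lemma \ref{lem adams},
\[f(m)=\big(\la\psi^mz_n,y\ra\big)_n=\sum_{0\le j\le(\dim X)/2}m^j\,\big(\la\ch_jz_n,\ch y\ra\big)_n.\]
So $f$ is a polynomial in $m$ with coefficients in $\ff$. By its definition $f$ is also periodic. Since $\ff$ is a field of characteristic zero, $f$ is constant.
\end{proof}

\begin{thm}\label{thm main}
Let $g_1,\dots,g_k\in G$ have distinct finite orders $d_1,\dots,d_k>1$, and suppose that all their nontrivial powers are visible. Then the classes $[p_{g_i}]$ are linearly independent modulo the image of $\mu$. In particular, a group whose nontrivial torsion elements are all visible satisfies Conjecture \ref{WY conj}.
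\end{thm}
\begin{proof}
Suppose that $\sum c_i[p_{g_i}]$ lies in the image of $\mu$. Let $T$ be the finite set of all powers of the $g_i$. For a function $\chi:T\to\ff$, put
\[f_\chi(m)=\sum_i\frac{c_i}{d_i}\sum_{j=0}^{d_i-1}\chi(g_i^{jm}).\]
The functions $\chi$ for which $f_\chi$ is constant form an $\ff$-vector space. By \eqref{eq average} and Lemma \ref{lem constant} it contains all characters. Characters are closed under products and include $1$, so it contains every polynomial in characters.

For each $h\in T\setminus\{e\}$ choose a character $\chi_h$ with $\chi_h(h)\ne\chi_h(e)$. Then
\[\chi=\prod_{h\in T\setminus\{e\}}\frac{\chi_h-\chi_h(h)}{\chi_h(e)-\chi_h(h)}\]
is the indicator function of $e$ on $T$. With $\varphi$ denoting Euler's function, we conclude that
\[f_\chi(m)=\sum_i\frac{c_i}{d_i}\gcd(d_i,m)=\sum_{r\mid m}\varphi(r)\sum_{i:\,r\mid d_i}\frac{c_i}{d_i}\]
is constant. By M\"obius inversion, $\sum_{i:\,r\mid d_i}c_i/d_i=0$ for every $r>1$. If some $c_i$ were nonzero, this would fail for the largest $r=d_i$ with $c_i\ne0$.
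\end{proof}

Recall that $G$ is \emph{MF} if it embeds in the unitary group of $\prod_nM_{j_n}/\bigoplus_nM_{j_n}$ for some sequence $j_n$ \cite{CDE}.

\begin{thm}\label{thm MF}
Every MF group satisfies Conjecture \ref{WY conj}. More generally, so does every group in which each nontrivial torsion element has nontrivial image in some MF quotient.
\end{thm}
\begin{proof}
Let $g\ne e$ be a torsion element. By hypothesis there are asymptotically multiplicative maps $\rho_n:G\to U(j_n)$ with $\|\rho_n(g)-1\|$ not tending to zero. After passing to a subsequence, we may assume that it is bounded away from zero. Take $A_n=M_{j_n}$, and let $\xi_n$ be a unital embedding into $\cQ$.

For large $n$, the $n$-th coordinate of $\chi_\xi(g)$ is $\sum_\zeta\zeta\,r_{\zeta,n}$, where $r_{\zeta,n}$ is the proportion of the eigenvalues of $\rho_n(g)$ that lie near $\zeta$. This is a convex combination of roots of unity with $r_{1,n}<1$, so it is not equal to $1$. Since $\chi_\xi(e)=1$, the element $g$ is visible.
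\end{proof}

A group $G$ is \emph{finitely embeddable} \cite{WY} if every finite set $F\subset G$ admits a map $\phi$ to a group coarsely embeddable into Hilbert space, such that $\phi(gh)=\phi(g)\phi(h)$ whenever $g,h,gh\in F$, and $\phi$ preserves the orders of torsion elements. The following lemma shows that Theorem \ref{thm main} contains \cite[Theorem 1.4]{WY}.

\begin{lemma}\label{lem fe}
Every nontrivial torsion element of a finitely embeddable group is visible.
\end{lemma}
\begin{proof}
A coarsely embeddable countable group $G'$ has a $\gamma$-element \cite{Tu}. By \cite[\S\S8--9]{MN}, there are then a separable $C^*$-algebra $B$ satisfying the universal coefficient theorem and classes $\eta\in KK(C^*G',B)$ and $\partial\in KK(B,C^*G')$, such that $\partial_*\eta_*$ fixes all $K_0$-classes coming from finite subgroups. Let $\tau$ be the canonical trace of $C^*G'$ and let $r:\rr\to\qq$ be a $\qq$-linear retraction. The homomorphism $r\tau\partial_*:K_0(B)\to\qq$ is induced by an element of $KK(B,\cQ)$. Composing it with $\eta$, we get a class in $E(C^*G',\cQ)$ that agrees with $\tau$ on the spectral projections of torsion elements.

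Now exhaust $G$ by finite sets $F_n$, with maps $\phi_n:F_n\to G_n'$ as in the definition. Take $A_n=C^*G_n'$ with the class just constructed, and let $\rho_n$ equal $\phi_n$ on $F_n$ and $1$ elsewhere. The resulting character is $1$ at $e$ and $0$ at every other torsion element.
\end{proof}

We turn to groups of diffeomorphisms. Let $G$ act smoothly on a closed connected manifold $M$ of dimension $r$. Put $L=GL_r(\rr)$ and $K=O(r)$. If $M$ is oriented and $G$ preserves the orientation, we also allow $L=GL_r^+(\rr)$ and $K=SO(r)$.

A finite subgroup $H\subset G$ preserves a Riemannian metric. So the associated bundle construction turns a class $b\in K_K^0(\rr^r)$ into a symbol class $b(M)\in K_H^0(T^*M)$, and a class $w\in R(K)$ into a class $w(M)\in K^0_H(M)$. The group $G$ need not preserve any metric. Nevertheless the indices of these symbols, for all $H$, come from a single class.

\begin{lemma}\label{lem symbol}
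For each $b\in K_K^0(\rr^r)$ there is $\xi_b\in E(C(M)\rtimes G,\cc)$ such that, for every finite subgroup $H\subset G$, the composition
\[K_H^0(M)\cong K_0(C(M)\rtimes H)\to K_0(C(M)\rtimes G)\xrightarrow{\xi_{b*}}\zz\]
sends $W$ to the dimension of the $H$-invariant part of $\ind_H(b(M)\otimes W)\in R(H)$.
\end{lemma}
\begin{proof}
Restriction from an almost connected Lie group to a maximal compact subgroup is surjective on equivariant $KK$-groups \cite[\S5]{Ka}. So $b$ is represented by an $L$-equivariant Kasparov module $(\cE,F)$ for $(\cc,C_0(\rr^r))$. In particular, $l\mapsto l(F)-F$ is a norm continuous map from $L$ to the compact operators on $\cE$.

Let $\cF\to M$ be the principal $L$-bundle of coframes, on which $G$ acts. The continuous sections of $\cF\times_L\cE$ form a $G$-equivariant Hilbert module over $C_0(T^*M)$, with a left action of $C(M)$. Each local section of $\cF$ transports $F$ to this module, and two such transports differ by a continuous family of compact operators. Patching them with a partition of unity gives an operator that commutes with $C(M)$ and is $G$-invariant modulo compact operators. We obtain
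\[\beta\in KK^G(C(M),C_0(T^*M)).\]
To compute the restriction of $\beta$ to $H$, we may choose the local sections orthonormal for an $H$-invariant metric. The construction then uses only the $K$-equivariant class $b$. So this restriction acts on $K^0_H(M)$ as multiplication by $b(M)$.

The $C^*$-algebra $\mathcal T$ of the tangent groupoid of $M$ \cite[II.5]{Co2}, defined with half-densities, is functorial for diffeomorphisms. It fits into a $G$-equivariant exact sequence
\[0\to C_0((0,1])\otimes\cK(L^2M)\to\mathcal T\xrightarrow{\mathrm{ev}_0}C_0(T^*M)\to0.\]
The maximal crossed product of this sequence is exact and has contractible ideal. So $\mathrm{ev}_0\rtimes G$ is invertible in $E$-theory. Let $\xi_b$ be the composition
\[C(M)\rtimes G\xrightarrow{\ \beta\rtimes G\ }C_0(T^*M)\rtimes G\xleftarrow{\ \cong\ }\mathcal T\rtimes G\xrightarrow{\ \mathrm{ev}_1\ }\cK(L^2M)\rtimes G\to\cK(L^2M),\]
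where the last map comes from the unitary action of $G$ on half-densities.

Each arrow is compatible with the inclusion of $H$ in $G$. For $H$, the first arrow multiplies by $b(M)$, the next two give the analytic index $K_H^0(T^*M)\to R(H)$, and the last takes the dimension of the invariant part.
\end{proof}

Call a sequence of Hermitian line bundles $V_n$ on $M$ \emph{asymptotically equivariant} if each $g\in G$ has unitary lifts $\hat g_n$ to $V_n$ such that, for all $g,h\in G$, the functions $\hat g_n\hat h_n(\widehat{gh})_n^{-1}:M\to U(1)$ tend uniformly to $1$. The trivial bundles are an example.

\begin{lemma}\label{lem visible}
Suppose that $G$ acts faithfully on $M$, that $V_n$ is asymptotically equivariant, and that some $b\in K_K^0(\rr^r)$ satisfies $\ind(b(M)\otimes V_n)\ne0$ for all large $n$. Then every nontrivial torsion element of $G$ is visible.
\end{lemma}
\begin{proof}
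Let $g$ have order $d>1$ and put $H=\la g\ra$. For large $n$, the function $\hat g_n^d$ is $g$-invariant and close to $1$. Dividing $\hat g_n$ by the $d$-th root of this function that is close to $1$, we may assume that $\hat g_n$ generates an action of $H$ on $V_n$.

The traces of the nontrivial elements of $O(r)$ of order dividing $d$ form a finite, Galois invariant set of algebraic integers, which does not contain $r$. So there is $Q\in\zz[x]$ that vanishes on this set and has $Q(r)\ne0$. Put $w=Q(\cc^r)\in R(K)$, and consider the symbols
\[a_{n,N}=b(M)\otimes w(M)^N\otimes V_n\in K_H^0(T^*M).\]
Since $M$ is connected and $g$ is a nontrivial isometry of some metric, its differential is nontrivial at each fixed point. So $g$ has trace zero on the fibres of $w(M)$ over the fixed set $M^g$. In other words, the equivariant Chern character $\ch_g(w(M)|_{M^g})$ has no component of degree zero. The Lefschetz formula \cite{AS} contains the $N$-th power of this class as a factor. Hence $g$ has trace zero on $\ind_H(a_{n,N})$ whenever $N>r$.

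On the other hand, $\ch w(M)=Q(r)(1+\nu)$ with $\nu$ nilpotent. So $Q(r)^{-N}\ind(a_{n,N})$ is a polynomial in $N$, and it is nonzero at $N=0$. We can therefore choose $N_n>r$ with $\ind(a_{n,N_n})\ne0$.

Let $D=C(M)\rtimes G$, and let $A_n$ be the endomorphism algebra of the finitely generated projective Hilbert $D$-module $\Gamma(V_n)\otimes_{C(M)}D$. Define unitaries
\[\rho_n(h)(s\otimes a)=\hat h_ns\otimes ha\qquad(h\in G).\]
They are asymptotically multiplicative. Let $\xi_n$ be the composition of the corner embedding $A_n\to D\otimes\cK$, the class $\xi_{bw^{N_n}}$ of Lemma \ref{lem symbol}, and the unit of $\cQ$.

The spectral projection of $\rho_n(g)$ at $\zeta$ represents the image in $K_0(D)$ of the $H$-bundle $V_n$ twisted by the character $g\mapsto\zeta^{-1}$. By Lemma \ref{lem symbol}, $\xi_n$ sends it to the multiplicity of $\zeta$ in $\ind_H(a_{n,N_n})$. Thus $\chi_\xi(g)=0$ and $\chi_\xi(e)\ne0$.
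\end{proof}

\begin{thm}\label{thm diff}
Let $M$ be a closed connected manifold that has nonzero Euler characteristic, or is oriented and has a nonzero Pontryagin number. Then every countable group of diffeomorphisms of $M$ satisfies Conjecture \ref{WY conj}.
\end{thm}
\begin{proof}
We apply Lemma \ref{lem visible} with trivial $V_n$, and then Theorem \ref{thm main}. In the first case let $b$ be the de Rham symbol, whose index is the Euler characteristic.

In the second case, suppose that $p_{i_1}\cdots p_{i_s}[M]\ne0$. Then every diffeomorphism preserves the orientation, so we may take $K=SO(r)$. Let $b$ be the signature symbol multiplied by $\prod_j\gamma^{2i_j}(\cc^r-r)\in R(K)$. Here $\gamma^i$ is Grothendieck's operation, for which $\ch\gamma^i(W-\operatorname{rk}W)$ equals $c_i(W)$ plus terms of higher degree. By the index theorem, $\ind b(M)=\pm2^{r/2}p_{i_1}\cdots p_{i_s}[M]\ne0$.
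\end{proof}

\begin{thm}\label{thm symp}
Let $(M,\omega)$ be a closed connected symplectic manifold. Then every countable group $G$ of symplectomorphisms of $M$ satisfies Conjecture \ref{WY conj}.
\end{thm}
\begin{proof}
Fix a Riemannian metric. For each integer $l\ge1$, choose a Hermitian line bundle with connection $E_l$ whose Chern form is $l\omega+\eta_l$, where the $\eta_l$ are harmonic and bounded independently of $l$. This is possible because the integral classes form a lattice in $H^2(M;\rr)$.

Fix $g\in G$. The bundle $g^*E_l\otimes E_l^*$ has Chern form $g^*\eta_l-\eta_l$, which stays in a bounded subset of a finite dimensional space. So along a subsequence these bundles are isomorphic, and we may regard their connections as differing from a fixed one by $1$-forms $a_l$. After gauge transformations, the $a_l$ are coclosed and have bounded harmonic parts. By Hodge theory they then lie in a bounded subset of a finite dimensional space of smooth forms, so a further subsequence converges.

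By a diagonal argument we find one sequence $l_n$ that works for all $g\in G$ and has $l_{n+1}-l_n\to\infty$. Put $W_n=E_{l_{n+1}}\otimes E_{l_n}^*$. For each $g$ and large $n$, the bundle $g^*W_n\otimes W_n^*$ has a unitary trivialization with connection form $a_{l_{n+1}}-a_{l_n}$. So $g$ has a unitary lift $\hat g_n$ to $W_n$ that changes the connection by a $1$-form tending uniformly to zero. It follows that the functions
\[u_n=\hat g_n\hat h_n(\widehat{gh})_n^{-1}:M\to U(1)\]
satisfy $du_n\to0$ uniformly. Since $M$ is connected, $u_n(x)\overline{u_n(x')}\to1$ uniformly in $x$ and $x'$. Thus the bundles $V_n=W_n\boxtimes W_n^*$ are asymptotically equivariant for the diagonal action of $G$ on $M\times M$.

Let $\Omega=[\omega]\times1-1\times[\omega]$. This is the class of a symplectic form on $M\times M$, so its top power is nonzero. We have $c_1(V_n)=(l_{n+1}-l_n)\Omega+O(1)$. By the index theorem, the signature operator of $M\times M$ twisted by $V_n$ has nonzero index for large $n$. Now apply Lemma \ref{lem visible} and Theorem \ref{thm main}.
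\end{proof}

As in \cite{WY} and \cite{Go}, these results give lower bounds for structure groups.

\begin{cor}
Let $N$ be a closed oriented manifold of dimension $4k-1$ with $k>1$, whose fundamental group satisfies the hypotheses of Theorem \ref{thm MF}, \ref{thm diff} or \ref{thm symp}. Then the rank of the structure group $S(N)$ is at least the number of integers $d>1$ that occur as orders of elements of $\pi_1(N)$.
\end{cor}
\begin{proof}
By \cite[Theorem 1.5]{WY}, this bound is a consequence of Conjecture \ref{WY conj} for $\pi_1(N)$.
\end{proof}

By Theorem \ref{thm main}, a positive answer to the following question would prove the conjecture in general. We do not know the answer.

\begin{question}
Is every nontrivial torsion element of every countable group visible?
\end{question}

\subsection{Negative Results}

We now show that neither traces nor finite embeddability can give Theorem \ref{thm main}. Following \cite{Go}, we say that $1,p_{g_1},\dots,p_{g_k}$ are \emph{distinguished by traces} if there are $k+1$ bounded traces on $C^*G$ whose values on these projections form an invertible matrix.

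Consider $G=PSL_2(\overline\qq)$. It has elements of every finite order and acts faithfully on $S^2$. It is also MF, because its finitely generated subgroups are residually finite. So both Theorem \ref{thm MF} and Theorem \ref{thm diff} apply to it. However, Peterson and Thom \cite{PT} proved that for $PSL_2$ of an infinite field, every tracial state is a convex combination of the canonical trace and the trivial character. Every bounded trace is a linear combination of tracial states. Hence for $k\ge2$ the projections $1,p_{g_1},\dots,p_{g_k}$ are never distinguished by traces, even on the maximal algebra.

Weinberger and Yu asked whether every countable group is finitely embeddable. The negative answer below uses only known embedding theorems, and may be familiar to experts. Together with Lemma \ref{lem fe}, the example shows that Theorem \ref{thm main} covers strictly more groups than their theorem.

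\begin{thm}\label{thm not fe}
There is a countable group that is not finitely embeddable and in which every nontrivial torsion element is visible.
\end{thm}
\begin{proof}
Osajda \cite{Os} constructed a finitely generated torsion-free group $\Lambda$ that does not embed coarsely into Hilbert space. It has a recursive graphical small cancellation presentation with increasing girths, so Dehn's algorithm solves its word problem. By the Boone--Higman theorem \cite{BH}, there are inclusions $\Lambda\subset\Sigma\subset H$ with $\Sigma$ simple and $H$ finitely presented. Their construction uses free products, HNN extensions, increasing unions and Higman's embedding, none of which creates torsion; for the last see \cite{Chi}. So we may take $H$ torsion-free.

Let $S$ be the group of finitely supported permutations of the set $H$, and let $G=S\rtimes H$, with $H$ acting by left translation. All torsion elements of $G$ lie in $S$. Let $\pi_+$ be the permutation representation of $G$ on $\ell^2H$, and let $\pi_-$ be the regular representation of the quotient $H$. The differences $\pi_+(g)-\pi_-(g)$ have finite rank, so this pair defines a class in $KK(C^*G,\cc)$. Regard it as a constant asymptotic class $\xi$, with $A_n=C^*G$. For $g\in S$,
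\[\chi_\xi(g)=\operatorname{Tr}(\pi_+(g)-1)=-|\operatorname{supp}g|.\]
So every nontrivial torsion element is visible.

Choose $a\in\Sigma\setminus\{e\}$ and a transposition $s\in S$. Since $a$ has infinite order, the commutator $[a,s]$ is a nontrivial element of $S$. Let $F\subset G$ be a finite symmetric set that contains $e$, $s$, the generators of $H$, and all initial segments of the defining relators of $H$, of a word for $a$, and of the word $asa^{-1}s^{-1}$.

Let $\phi:F\to G'$ be multiplicative where defined and preserve finite orders. Its values on the generators extend to a homomorphism $H\to G'$ that sends $a$ to $\phi(a)$. We have $[\phi(a),\phi(s)]=\phi([a,s])\ne e$, so $\phi(a)\ne e$. Since $\Sigma$ is simple, the homomorphism is injective on $\Sigma$. Thus $G'$ contains $\Lambda$ and does not embed coarsely into Hilbert space.
\end{proof}

\end{document}
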